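\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fp}{\F_p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Three-Valued Weil Sums without Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x\mapsto x^d$ permute a finite field $K$, and let $W(a)=\sum_{x\in K}\psi(x^d+ax)$ be the associated Weil sum.
Aubry, Katz, and Langevin proved that the values of $W$ on $K^\times$ cannot form a set $\{-A,0,A\}$ if $d$ is degenerate over one subfield of $K$ and nondegenerate over a quadratic extension of it inside $K$.
Their proof rests on valuations of Gauss sums and the Davenport-Hasse relation.
We give a short proof from first principles, by counting the points on some lines in a finite plane and multiplying out two products.
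We also give self-contained proofs of the other two main theorems of their paper.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field with $q=p^n$ elements, where $p$ is prime, and $d$ is a positive integer coprime to $q-1$.
Write $\Tr$ for the trace from $K$ to $\Fp$, and put $\zeta=e^{2\pi i/p}$ and $\psi(x)=\zeta^{\Tr(x)}$.
Our subject is the {\it Weil sum}
\[
W(a)=\sum_{x\in K}\psi(x^d+ax),\qquad a\in K.
\]
The map $x\mapsto x^d$ is a permutation of $K$, so $W(0)=0$ and $(-1)^d=-1$ in $K$.
The {\it value set} of $W$ is $\{W(a):a\in K^\times\}$, and $W$ is {\it three-valued} if this set has three elements.

The exponent $d$ is {\it degenerate} over a subfield $F$ of $K$ if it is congruent to a power of $p$ modulo $|F^\times|$.
When $d$ is degenerate over $K$, every $W(a)$ is $0$ or $q$.
Helleseth \cite{Helleseth} showed that in all other cases there are at least three values, and he conjectured that there are never exactly three when $n$ is a power of $2$.
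Katz \cite{Katz,Katz-Divisibility} has proved this for $p=2$ and $3$.
In the known three-valued examples (see \cite{Helleseth-Li}) the value set is symmetric about $0$, and the principal theorem of Aubry, Katz, and Langevin \cite[Theorem 1.4]{AKL} is an obstruction to such value sets in every characteristic.

\begin{theorem}[Aubry-Katz-Langevin, 2013]\label{main}
Let $I\subset J$ be subfields of $K$ with $[J:I]=2$.
If $d$ is degenerate over $I$ and nondegenerate over $J$, then there is no $A$ for which the value set of $W$ is $\{-A,0,A\}$.
\end{theorem}

The purpose of this paper is to give a simpler proof, which is completed in Section \ref{sec-main}.
Like the original one, it shows that $|A|$ would be a power of $p$ exceeding $\sqrt q$, and that no such power can divide all the values of $W$.
The second assertion is the substantial one.
In \cite{AKL} it is proved by expanding $W$ in products of Gauss sums, extending the $p$-adic valuation to the field of $p(q-1)$th roots of unity, and passing from $J$ to $K$ by the Davenport-Hasse relation.
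The later accounts known to us \cite[Section 5]{Katz-Divisibility}, \cite[Sections 2 and 4]{KLLS} take the same route.
The earlier work in characteristic $2$ \cite{CMPR,McGuire-Calderbank} depends instead on McEliece's theorem on weights in cyclic codes \cite{McEliece}.

Our proof has no multiplicative characters, and it does not invoke the theorems of Davenport-Hasse, Stickelberger, or McEliece.
It also dispenses with two other inputs to \cite{AKL}, namely Helleseth's theorem above and Katz's theorem \cite{Katz} that three-valued Weil sums are rational.
It turns on the set of exponents
\[
E=\{p^j : j\geq 0\}\cup\{dp^j : j\geq 0\}.
\]
By multiplying out one product, we find $k=(p-1)n/2$ elements of $E$ whose sum is a multiple of $q-1$.
(Repetitions are always allowed in such sums.)
By multiplying out another, we see that these elements prevent $(1-\zeta)^{k+1}$ from dividing every $W(a)$.
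The passage from $J$ to $K$ amounts to multiplying an integer by $|K^\times|/|J^\times|$.

Several of the ingredients have a history.
Lemma \ref{divisibility} is a form of one direction of McEliece's theorem; it is the only direction we need, and its direct proof is in the spirit of Ward's polarization method \cite{Ward}.
Canteaut, Charpin, and Dobbertin \cite[Theorem 7.1]{CCD} used McEliece's theorem to carry divisibility bounds from a subfield up to $K$ when $p=2$, and our passage from $J$ to $K$ follows their idea.
The statement of Lemma \ref{lines} is equivalent to the last assertion of \cite[Corollary 4.4]{AKL}, though the proof is different.
These are joined in Corollary \ref{zerosum} by the power sum device from the proof of the Chevalley-Warning theorem.

For completeness we also prove the other two main results of \cite{AKL}, which are Theorems 1.7 and 1.9 there.
Neither is used in the proof of Theorem \ref{main}.

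\begin{theorem}[Aubry-Katz-Langevin, 2013]\label{bound}
If $2^s$ divides $n$ and the value set of $W$ is $\{-A,0,A\}$, then $|A|\geq p^{2^{s-1}}\sqrt q$.
\end{theorem}

In particular, the value set is not $\{0,\pm p\sqrt q\}$ when $4\mid n$.
Nor is it of the form $\{-A,0,A\}$ when $n$ is a power of $2$, for then we would have $|A|\geq q$, whereas $2A^2\leq q^2$ by Lemma \ref{moments} below.
These are Corollaries 1.8 and 1.5 of \cite{AKL}, proved for $p=2$ in \cite{McGuire-Calderbank} and \cite{CMPR}, respectively.

\begin{theorem}\label{niho}
If $K$ is a quadratic extension of a field over which $d$ is degenerate, then $W$ is not three-valued.
\end{theorem}

This is due to Charpin \cite{Charpin} for $p=2$, a case that \cite{AKL} quotes from her paper; for odd $p$, see also Helleseth, Lahtonen, and Rosendahl \cite{HLR}.
Our proof treats all characteristics together, using two observations found in Nguyen's work \cite{Nguyen}.

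Section \ref{sec-moments} computes two power moments, Section \ref{sec-lines} finds the $k$ elements of $E$, and Section \ref{sec-div} relates them to divisibility.
Theorems \ref{main}, \ref{bound}, and \ref{niho} are then proved in Sections \ref{sec-main}, \ref{sec-bound}, and \ref{sec-niho}.

\section{Power Moments}\label{sec-moments}

We begin with two standard identities.

\begin{lemma}\label{moments}
We have $\sum_{a\in K^\times}W(a)=q$ and $\sum_{a\in K^\times}W(a)^2=q^2$.
\end{lemma}

\begin{proof}
As $W(0)=0$, we may sum over all of $K$, and orthogonality of characters gives
\begin{equation}\label{moment}
\sum_{a\in K}W(a)^j=q\sum_{x_1+\cdots+x_j=0}\psi(x_1^d+\cdots+x_j^d).
\end{equation}
For $j=1$ and $j=2$, every term of the last sum is $1$.
\end{proof}

\begin{corollary}\label{power}
If the value set of $W$ is $\{-A,0,A\}$, then $A\in\Z$, and $|A|$ is a power of $p$ greater than $\sqrt q$.
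\end{corollary}

\begin{proof}
By the first identity, $q$ is an integer multiple of $A$.
So the algebraic integer $A$ is rational, and is therefore an integer dividing $q$.
By the second identity, $q^2\leq(q-1)A^2$.
\end{proof}

\section{Lines and Sums of Exponents}\label{sec-lines}

In this section $I\subset J$ are subfields of $K$, of orders $Q=p^m$ and $Q^2$.
We assume that $d\equiv1\pmod{Q-1}$ and that $d$ is nondegenerate over $J$.
For $a\in J$, let
\[
f_a(X)=X^d+X^{dQ}+aX+a^QX^Q,
\]
so that $f_a(x)=\Tr_{J/I}(x^d+ax)\in I$ for all $x\in J$.

\begin{lemma}\label{lines}
For some $a\in J$, the polynomial $f_a$ has no root in $J^\times$.
\end{lemma}

\begin{proof}
View $J$ as an affine plane over $I$.
For $x\in J^\times$, the set $\ell_x=\{a\in J: f_a(x)=0\}$ is a line with direction $x^{-1}\ker\Tr_{J/I}$.
It depends only on the coset $xI^\times$, because $f_a(cx)=cf_a(x)$ for $c\in I$.
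We thus have $Q+1$ lines, no two of them parallel, and we must show that they do not cover the plane.

No point $a$ is on all the lines.
Indeed, modulo $Q^2-1$ the exponent $d$ differs from $1$ and $Q$ since it is nondegenerate, and from $dQ$ since it is invertible.
So reducing the exponents of $f_a$ modulo $Q^2-1$ leaves a nonzero polynomial of degree less than $Q^2-1$, which cannot vanish on all of $J^\times$.

Hence three of the lines form a triangle.
Draw the lines one at a time, starting with these three.
The first covers $Q$ points, each later one adds at most $Q-1$, and the third adds only $Q-2$.
So fewer than $Q+Q(Q-1)=Q^2$ points are covered.
\end{proof}

\begin{corollary}\label{zerosum}
Some sum of $(p-1)n/2$ elements of $E$ is a multiple of $q-1$.
\end{corollary}

\begin{proof}
Let $f=f_a$ be as in Lemma \ref{lines}.
It maps $J^\times$ into $I^\times$, so $\sum_{x\in J^\times}f(x)^{Q-1}=-1$.
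Since $\sum_{x\in J^\times}x^e=0$ unless $Q^2-1$ divides $e$, the polynomial $f^{Q-1}$ has a term whose exponent $e$ is a multiple of $Q^2-1$.
But
\[
f^{Q-1}=\bigl(f\cdot f^{p}\cdots f^{p^{m-1}}\bigr)^{p-1},
\]
and all the exponents in each $f^{p^j}$ lie in $E$.
So $e$ is a sum of $(p-1)m$ elements of $E$.
Let $r=[K:J]$.
As $Q^2E\subseteq E$, the integer
\[
e\cdot\frac{q-1}{Q^2-1}=e+Q^2e+\cdots+Q^{2(r-1)}e
\]
is a sum of $(p-1)mr=(p-1)n/2$ elements of $E$, and it is a multiple of $q-1$.
\end{proof}

\section{Divisibility of Weil Sums}\label{sec-div}

We now work in the ring $\Z[\zeta]$, and write $\lambda=1-\zeta$.
Recall that $\Z[\zeta]/(\lambda)=\Fp$, and that for any integer $t\geq0$,
\begin{equation}\label{geometric}
\frac{1-\zeta^t}{\lambda}=1+\zeta+\cdots+\zeta^{t-1}\equiv t\pmod{\lambda}.
\end{equation}

\begin{lemma}\label{divisibility}
Let $k\geq1$, and suppose that $e_1,\ldots,e_k\in E$ have sum divisible by $q-1$.
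Then some $W(a)$ is not divisible by $\lambda^{k+1}$.
\end{lemma}

\begin{proof}
Suppose that $\lambda^{k+1}$ divides every $W(a)$, and hence their sum $q$.
Then it divides
\[
S(a,b)=\sum_{x\in K}\psi(bx^d+ax)
\]
for all $a,b\in K$.
For if $b=c^d\neq0$, then $S(a,b)=W(a/c)$, while $S(a,0)$ is $0$ or $q$.

Take any $c_1,\ldots,c_k\in K$.
Since $\psi(y^p)=\psi(y)$, each function $\psi(c_ix^{e_i})$ has the form $\psi(ax)$ or $\psi(bx^d)$.
So multiplying out the product in
\[
\sum_{x\in K}\prod_{i=1}^k\bigl(1-\psi(c_ix^{e_i})\bigr)
\]
yields a sum of terms $\pm S(a,b)$, which is divisible by $\lambda^{k+1}$.
Divide each of the $k$ factors by $\lambda$ and reduce modulo $\lambda$.
By \eqref{geometric}, we obtain
\begin{equation}\label{traces}
\sum_{x\in K}\prod_{i=1}^k\Tr(c_ix^{e_i})=0\quad\text{in }\Fp.
\end{equation}

Let $(\alpha_j)$ and $(\beta_j)$ be dual bases of $K$ over $\Fp$, so that $x^{e_i}=\sum_j\beta_j\Tr(\alpha_jx^{e_i})$.
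Then $\sum_{x\in K}x^{e_1}\cdots x^{e_k}$ is a $K$-linear combination of sums of the form \eqref{traces}, and so it is $0$.
But $x^{e_1}\cdots x^{e_k}$ is $1$ for $x\neq0$ and $0$ for $x=0$, so this sum is $-1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

Multiplying $d$ by a power of $p$ changes neither $W$ nor the hypotheses, so we may assume that $d\equiv1\pmod{|I^\times|}$.
Note that $n$ is even, and let $k=(p-1)n/2$.
By Corollary \ref{zerosum} and Lemma \ref{divisibility}, some $W(a)$ is not divisible by $\lambda^{k+1}$.

If the value set were $\{-A,0,A\}$, then by Corollary \ref{power} every $W(a)$ would be divisible by $p^{n/2+1}$.
This number is a multiple of $\lambda^{k+1}$, because $\lambda^{p-1}$ divides $\prod_{t=1}^{p-1}(1-\zeta^t)=p$.
The theorem follows.\qed

\section{Proof of Theorem \ref{bound}}\label{sec-bound}

We follow the deduction in \cite[Section 7]{AKL}, supplying proofs of the known facts that it uses.
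Suppose that the value set is $\{-A,0,A\}$.
Fourier inversion gives $q\psi(x^d)=\sum_{a\in K}W(a)\psi(-ax)$, and the $W(a)$ are integers by Corollary \ref{power}.
For $c\in\Fp^\times$, applying the automorphism $\zeta\mapsto\zeta^c$ therefore shows that $\psi(cx^d)=\psi((cx)^d)$ for all $x$, whence $c^d=c$.
Thus $d$ is degenerate over $\Fp$.
By Theorem \ref{main}, applied $s$ times, it is degenerate over the subfield $F$ of order $p^{2^s}$.
So $x\mapsto x^d$ is additive on $F$, and $F$ is contained in
\[
R=\{t\in K:(t+1)^d=t^d+1\}.
\]

Now take $j=3$ in \eqref{moment}.
There are $q$ triples with $x_3=0$, each contributing $1$, and the others are $(ty,-(t+1)y,y)$ with $t\in K$ and $y\in K^\times$.
Hence
\[
\sum_{a\in K}W(a)^3=q\sum_{t,y\in K}\psi\bigl(y^d(t^d+1-(t+1)^d)\bigr)=q^2|R|.
\]
Since $W(a)^3=A^2W(a)$, the left side is $A^2q$.
So $A^2=q|R|\geq p^{2^s}q$.\qed

\section{Proof of Theorem \ref{niho}}\label{sec-niho}

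Suppose that $W$ is three-valued, so that $d$ is nondegenerate over $K$.
After multiplying $d$ by a power of $p$, we are in the setting of Section \ref{sec-lines} with $J=K$.
Let $Z(a)$ be the number of the $Q+1$ lines $\ell_x$ that pass through $a$.
The sum of $\psi(y^d+ay)$ over $y\in xI^\times$ is $Q-1$ if $a\in\ell_x$, and is $-1$ otherwise.
This gives Niho's formula \cite{Niho}
\[
W(a)=Q\,(Z(a)-1).
\]
In particular $Z(0)=1$, so $Z$ takes the value $0$ on $K^\times$ by Lemma \ref{lines}.
It also takes the value $1$ there, by the argument of \cite[Section 3]{Nguyen}: Lemma \ref{moments} gives $\sum_{a\in K^\times}(Z(a)-1)^2=q$, and $q$ is not a sum of $q-1$ positive squares.
So $Z$ takes exactly one value $z\geq2$, and $z\neq2$ by Theorem \ref{main}.

We next evaluate $Z$ on the cyclic group $U=\{u\in K:u^{Q+1}=1\}$, as is done for odd $p$ in \cite[Section 4]{Nguyen}.
Write $d=1+t(Q-1)$.
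The cosets $xI^\times$ correspond bijectively to the elements $u=x^{Q-1}$ of $U$, and for $b\in U$ we have
\[
f_{-b}(x)=x\,(u^t+u^{1-t}-b-u/b)=x\,(u^t-b)(1-u^{1-t}/b).
\]
If both of the last two factors vanish, then $u^d=u^{1-2t}=1$, so $u=b=1$.
Let $g=\gcd(t,Q+1)$ and $h=\gcd(1-t,Q+1)$.
Then $Z(-1)=g+h-1$.

Both $g$ and $h$ are less than $Q+1$, since $d$ is congruent to neither $1$ nor $Q$ modulo $Q^2-1$.
By the symmetry between $t$ and $1-t$, we may assume that $g\geq h$.
Choose a $t$th power $b\neq1$ in $U$.
Then $Z(-b)=g+h$ if $b$ is also a $(1-t)$th power in $U$, and $Z(-b)=g$ otherwise.
If $h\geq2$, then $Z(-1)$ and $Z(-b)$ are distinct and both at least $2$, which is impossible.
If $h=1$, then $Z(-1)=g$ and $Z(-b)=g+1$, which forces $g=1$ and $z=2$, again impossible.\qed

\end{document}
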